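\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\dem{\par\noindent \emph{Proof.} \ \,}
\def\edem{\rm\hfill$\Box$\bigskip}
\def\bs{\backslash}
\def\m{^{-1}}
\def\inn{\operatorname{Inn}}
\def\mlt{\operatorname{Mlt}}
\def\ad{\operatorname{ad}}
\def\lq{\preccurlyeq}
\def\fa{\mathfrak a} \def\fb{\mathfrak b} \def\fc{\mathfrak c}
\def\fd{\mathfrak d} \def\fe{\mathfrak e} \def\fg{\mathfrak g}
\def\fh{\mathfrak h} \def\fl{\mathfrak l} \def\fp{\mathfrak p}
\def\fs{\mathfrak s} \def\ft{\mathfrak t} \def\fz{\mathfrak z}

\newcommand{\cref}[1]{Corollary~\ref{#1}}
\newcommand{\lref}[1]{Lemma~\ref{#1}}
\newcommand{\pref}[1]{Proposition~\ref{#1}}
\newcommand{\tref}[1]{Theorem~\ref{#1}}
\newcommand{\secref}[1]{Section~\ref{#1}}

\begin{document}
\title[Nilpotent inner mapping groups]
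{Nilpotent inner mapping groups: a bound for the class of a loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a finite loop whose inner mapping group is nilpotent of class $c$.
We prove that the nilpotency class of $Q$ is bounded by a function of $c$ alone.
The bound also holds for infinite loops that are residually nilpotent or have a
solvable multiplication group. In an arbitrary loop with such an inner mapping
group, the lower central series becomes stationary within the same bound.
\end{abstract}

\maketitle

The \emph{multiplication group} $\mlt Q$ of a loop $Q$ is generated by the
translations $L_x\colon y\mapsto xy$ and $R_x\colon y\mapsto yx$. Its elements
that fix $1$ form the \emph{inner mapping group} $\inn Q$. If $Q$ is a group,
then $\inn Q\cong Q/Z(Q)$, and so $\inn Q$ has nilpotency class at most $c$
exactly when $Q$ has class at most $c+1$. How much of this is true for loops has
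been studied since the work of Bruck \cite{con}.

Both implications fail. Vesanen found a loop of class three whose inner mapping
group is not nilpotent (see \cite{kvv}). Cs\"org\H o \cite{csc} found a loop of
class three whose inner mapping group is abelian. Dr\'apal and Kinyon \cite{dk}
showed that this happens even among Buchsteiner loops, and further examples are
in \cite{dv} and \cite{nv}.

There are two general positive results. Niemenmaa \cite{nie}, building on a
theorem of Mazur \cite{maz}, proved that a finite loop with a nilpotent inner
mapping group is nilpotent. This gives no bound for the class of $Q$ in terms of
the class $c$ of $\inn Q$. For $c=1$ the bound three was conjectured in
\cite{kvv}, and a proof for all loops, relying on automated deduction, has been
announced by Kinyon, Veroff and Vojt\v echovsk\'y \cite{weak}. No bound seems to
have been known for any $c\ge 2$.

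We shall prove that a bound exists for every $c$ (Theorems~\ref{61} and~\ref{62}):
\begin{quote}
\emph{There is a function $f$ such that every finite loop whose inner mapping
group is nilpotent of class at most $c$ is nilpotent of class at most $f(c)$.}
\end{quote}
Finiteness may be replaced by residual nilpotency or by the solvability of
$\mlt Q$. The proof needs no machine computation. We do not estimate $f$, and so
we do not recover the value three for $c=1$. Nor do we decide whether
\emph{every} infinite loop with a nilpotent inner mapping group is nilpotent.
That question, which is due to Niemenmaa, is reduced here to the solvability of
$\mlt Q$.

Sections~\ref{1} and~\ref{2} construct a filtration of $\mlt Q$ from the last
term of the lower central series of $\inn Q$. The task is to show that this
filtration becomes stationary. In \secref{3} we treat the part of the problem
that can be expressed in the loop ring. The rest is done in Lie rings, which are
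introduced in \secref{4} and shown to collapse in \secref{5}. The main theorems
are deduced in \secref{6}.

Throughout, $G=\mlt Q$, $H=\inn Q$, and $G_x$ is the stabilizer of $x$.
Mappings act on the left, and $[g,h]=g\m h\m gh$. The following standard facts
will be used without comment. The congruences of $Q$ are exactly the
$G$-invariant equivalences, so the normal subloops are the blocks of $G$ that
contain $1$. The orbit of $x$ under any subgroup containing $G_x$ is a block. If
$A\unlhd G$, then the orbits of $A$ are the cosets of the normal subloop $A(1)$.
For $N\unlhd Q$, let $K(N)$ be the kernel of the action of $G$ on $Q/N$, and put
$H_N=H\cap K(N)$. Then $\mlt (Q/N)=G/K(N)$, and $\inn (Q/N)$ is the image of $H$.
An element $x$ is central if and only if $H$ fixes it, and if and only if
$L_x\in Z(G)$. Joins of normal subloops are written as products. The three
subgroup lemma is used in the form
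$$[[A,B],C]\le [[A,C],B]\,[A,[B,C]] \quad\text{for } A,B,C\unlhd G.$$

\emph{In Sections~\ref{1}--\ref{5} we assume that $c\ge 1$ and
$\gamma_{c+1}(H)=1$.}

\section{Inner mappings and normal subloops}\label{1}

For $S\subseteq H$ and $M\unlhd Q$, denote by $S*M$ the least normal subloop
modulo which $S$ fixes every element of $M$. We write $H^t*M$ for the result of
applying $H*$ to $M$ exactly $t$ times. The lower central series of $Q$ is then
given by $Q_{t+1}=H^t*Q$.

\begin{lem}\label{11}
Let $N,M,W\unlhd Q$ and $H_N*M\le W$. Then
$$g(mx)\equiv m\cdot g(x) \quad\text{and}\quad g(xm)\equiv g(x)\cdot m \pmod W$$
for all $g\in K(N)$, $m\in M$ and $x\in Q$. In particular, $H*N\le H_N*Q$.
\end{lem}
\dem The mappings $R_{g(x)}\m gR_x$ and $L_{g(x)}\m gL_x$ belong to $H_N$, and
so they fix $m$ modulo $W$. This gives the congruences. If $M=Q$, they say that
$K(N)$ is central in $G$ modulo $K(W)$. Then $h(n)=hL_n(1)\equiv L_nh(1)=n$ for
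all $h\in H$ and $n\in N$.
\edem

\begin{prop}\label{12}
If $N,M\unlhd Q$, then $H^c*(H_N*M)\le H_N*(H*M)$.
\end{prop}
\dem Put $C=H*M$ and factor out $H_N*C$, replacing each subgroup by its image.
By \lref{11}, $L_y$ now centralizes $K(N)$ for every $y\in C$.

Fix $x\in M$. Since $x$ is central modulo $C$, every $g\in G_x=L_xHL_x\m$ sends
$1$ to some $y\in C$. Thus $g=L_yh$ with $h\in H$, and $g$ acts on $K(N)$ by
conjugation in the same way as $h$. The groups $A_s=H_N\cap\gamma_s(H)$ are
therefore normalized by $G_x$, and $[A_s,G_x]\le A_{s+1}$.

It follows that $B_s=A_s(x)=A_sG_x(x)$ is a block. For $g\in G_x$ and $a\in A_s$
we have $ga(x)=gag\m(x)\in a(B_{s+1})$. So the normal subloops $M_s=L_x\m(B_s)$
satisfy $H*M_s\le M_{s+1}$, and $M_{c+1}=1$. Hence $M_1$ lies in the $c$th centre
$Z_c(Q)$. This means that $H_N$ fixes $x$ modulo $Z_c(Q)$. As $x\in M$ was
arbitrary, $H_N*M\le Z_c(Q)$.
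\edem

\begin{cor}\label{13}
Let $N,M\unlhd Q$, and let $Q/M$ be nilpotent of class at most $\ell$. Then
$H^{c\ell+1}*N\le H_N*M$.
\end{cor}
\dem Start from $H*N\le H_N*Q$, apply \pref{12} $\ell$ times, and use
$Q_{\ell+1}\le M$.
\edem

\section{A filtration of the multiplication group}\label{2}

Put $Z=\gamma_c(H)$. This group is central in $H$. For $z\in Z$ and $x\in Q$ we
can therefore define $z_x=gzg\m$, where $g$ is any element of $G$ with $g(1)=x$.
The elements $z\m z_x$ generate the normal subgroup $Y=[G,Z]$, and $D=YZ$ is the
normal closure of $Z$ in $G$. (Each $z$ makes $Q$ a quandle in the sense of Joyce
\cite{joy}, and the elements $z\m z_x$ are among its transvections.) The next
lemma is akin to the calculation of It\^o \cite{ito} for products of abelian
groups.

\begin{lem}\label{21}
If $z,w\in Z$ and $x,y\in Q$, then $[z\m z_x,\,w\m w_y]$ fixes $xy$.
\end{lem}
\dem We have $z_x(xy)=x\cdot z(y)$ and $w_y(xy)=w(x)\cdot y$. Hence both
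$z_{w(x)}w_y=wz_xw\m w_y$ and $w_{z(y)}z_x=zw_yz\m z_x$ send $xy$ to
$w(x)\cdot z(y)$. Multiply both mappings by $(zw)\m$ on the left.
\edem

For $j\ge 1$ put
$$D_j=\gamma_j(D),\quad N_j=D_j(1),\quad K_j=K(N_j)\quad\text{and}\quad
H_j=H\cap K_j.$$
Then $K_j=D_jH_j$. Since $Z\le K_1$, the class of $\inn(Q/N_1)$ is at most $c-1$.

\begin{lem}\label{22}
If $A\unlhd G$, $N\unlhd Q$ and $N\le A(1)$, then $[K(N),D]\le [A,D]$.
Furthermore, for all $i,j\ge 1$,
$$[K_i,D]=D_{i+1},\quad [K_i,D_j]\le D_{i+j},\quad [K_i,K_j]\le K_{i+j},\quad
H_i*N_j\le N_{i+j}.$$
\end{lem}
\dem An element of $K(N)$ has the form $ha$ with $h\in H$ and $a\in A$, and
$[ha,z]=[a,z]$ for $z\in Z$. Thus $Z$ centralizes the normal subgroup $K(N)$
modulo $[A,D]$, and so does $D$. The choice $A=D_i$ gives $[K_i,D]=D_{i+1}$. The
three subgroup lemma then gives $[K_i,D_j]\le D_{i+j}$, by induction on $j$.

Let $g\in K_i$, $g'\in K_j$ and $x\in Q$. Choose $d\in D_i$ and $d'\in D_j$ with
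$d(x)=g(x)$ and $d'(x)=g'(x)$. Modulo $N_{i+j}$ we get
$$gg'(x)=gd'(x)\equiv d'g(x)=d'd(x)\equiv dd'(x)=dg'(x)\equiv g'd(x)=g'g(x).$$
So $[K_i,K_j]\le K_{i+j}$. The last inclusion is the case $g\in H_i$, $x=1$.
\edem

Let $S=\{L_{z(x)}\m zL_x: z\in Z,\ x\in Q\}$. This is a subset of $H_1$. For
$M\unlhd Q$ put $\Delta M=S*M$. Clearly, $\Delta M\le H*M$.

\begin{lem}\label{23}
For each $W\unlhd Q$, the elements fixed by $S$ modulo $W$ form a normal subloop.
The operator $\Delta$ preserves joins, and $\Delta N_j=N_{j+1}$.
\end{lem}
\dem The set $S$ fixes $y$ modulo $W$ if and only if $z(xy)\equiv z(x)y$ for all
$z$ and $x$, that is, if and only if $R_y$ centralizes $Z$ modulo $K(W)$. The
centralizer of $Z$ modulo $K(W)$ contains $H$. So these elements $y$ form its
orbit through $1$, and this orbit is a normal subloop. The claim about joins
follows. Finally, $\Delta N_j\le W$ if and only if $[K_j,Z]\le K(W)$, and this is
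equivalent to $D_{j+1}=[K_j,D]\le K(W)$.
\edem

\begin{lem}\label{24}
Let $i,j\ge1$, $A\unlhd H$ and $A\le H_i$. Then
$$\Delta(A*N_j)\le ([A,H_1]*N_j)\,(A*N_{j+1})\,(H_{i+j}*N_{j+1})\,
(H_{i+j+1}*N_j).$$
\end{lem}
\dem We compute modulo the right hand side. Let $a\in A$, $y\in N_j$ and
$s\in S$. Write $a(y)=wy$ and $s(y)=vy$, so that $w\in N_{i+j}$ and
$v\in N_{j+1}$. The elements $w$ generate $A*N_j$ as a normal subloop. By
\lref{23} it suffices to show that $s(w)\equiv w$.

By \lref{22}, $R_{a(y)}\m aR_y\in aH_{i+j}$. This mapping thus fixes the class of
$v$, and so
$$as(y)=a(vy)\equiv v\cdot a(y)=v\cdot wy\equiv w\cdot vy.$$
The last step is \lref{11}, with $g=L_w\in K_{i+j}$. Similarly
$L_{s(w)}\m sL_w\in sH_{i+j+1}$, and so
$$sa(y)=s(wy)\equiv s(w)\cdot s(y)=s(w)\cdot vy.$$
Since $[a,s]$ fixes the class of $y$, we have $as(y)\equiv sa(y)$. Hence
$s(w)\equiv w$.
\edem

\emph{From here to the end of \secref{5} we also assume that $Q/N_1$ is
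nilpotent, of class at most $\ell$, and we put $e=c\ell+1$.} By \cref{13},
\begin{equation}\label{e1}
N_{i+e}\le H^e*N_i\le H_i*N_1\le N_{i+1}\quad\text{for all } i\ge 1.
\end{equation}
We need a version of this in which both indices are large. It is essential that
the shift $e$ does not grow with them.

\begin{prop}\label{25}
For every $r\ge 1$ there is $m_0$ such that, for all $m\ge m_0$ and all $t\ge1$,
$$N_{m+e}\le N_t\prod_{i+j=m;\ i,j\ge r}(H_i*N_j).$$
\end{prop}
\dem Let $\Phi_m$ be the join of all $H_i*N_j$ with $i+j\ge m$, $i\ge r$ and
$j\ge1$. Let $\Psi_m$ be the join of those that also have $j\ge r$. For $m\ge 2r$
this is the product in the statement. We have $\Phi_m\le N_m$, and \lref{24}
gives $\Delta\Phi_m\le\Phi_{m+1}$ and $\Delta\Psi_m\le\Psi_{m+1}$.

If $i\ge r$, then the last two factors in \lref{24} lie in $\Phi_{i+j+2}$. Put
$A_0=H_i$ and $A_{s+1}=[A_s,H_1]$. Then $A_s\le H_{i+s}$, and induction on $p$
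gives
$$\Delta^p(H_i*N_j)\le \Phi_{i+j+p+1}\prod_{s=0}^p(A_s*N_{j+p-s}).$$
Take $p=r+c$. Since $A_c=1$, we obtain
$\Delta^p\Phi_m\le\Psi_{m+p}\Phi_{m+p+1}$. Using this $e$ times yields
$$\Delta^{ep}\Phi_{r+1}\le\Psi_{m_0}\Phi_{m_0+e},\quad\text{where }m_0=r+1+ep.$$
By \eqref{e1}, $N_{r+e}\le\Phi_{r+1}$. Therefore $N_{m+e-1}\le\Psi_mN_{m+e}$ for
$m=m_0$. By applying $\Delta$ we get the same for all $m\ge m_0$. These
inclusions combine to give $N_{m+e}\le\Psi_mN_t$ for every $t$.
\edem

\section{Calculations in the loop ring}\label{3}

Put $Y_1=Y$ and $Y_{a+1}=[Y_a,D]$. Since $D=YZ$ and $Z$ is abelian, $Y_a=D_a$ for
$a\ge2$. The goal of this section is to show that $Y_n\le[Y,Y]$ for some $n$.

The group $G$ acts on the loop ring $\mathbb Z[Q]$ by permuting its basis, and
every $G$-submodule is a two-sided ideal. Let $V_0$ be the largest quotient of
the augmentation ideal on which $Y$ acts trivially. Below, $V$ is any quotient of
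the $G$-module $V_0$. Thus $\mathbb Z1\oplus V$ is a ring, possibly
nonassociative, which is a homomorphic image of $\mathbb Z[Q]$.

Let $E$ be the ring of operators on $V$ generated by $G$, and let $C$ be its
centre. Brackets of operators will mean ring commutators. For $x\in V$, the
operators $\lambda_x\colon y\mapsto xy$ and $\rho_x\colon y\mapsto yx$ belong to
$E$. If $\gamma\in C$, then $\gamma(xy)=(\gamma x)y=x(\gamma y)$. The span $VV$
of all products is a submodule, and $G$ acts trivially on $V/VV$. As $[G,Z]=Y$,
the elements of $Z$ act as members of $C$. Put $\fz=\{z-1:z\in Z\}$. Call $V$
\emph{small} if $\fz^nV=0$ for some $n$.

\begin{lem}\label{31}
If $x\in\fz V$, then $1+\lambda_x$ and $1+\rho_x$ are induced by elements of $H$.
\end{lem}
\dem The mapping $g\mapsto g(1)-1$ is a homomorphism $Y\to V$. For $q\in Q$ it
sends $z_qz\m$ to $(z-1)(1-q)$, so its image contains $\fz V$. If $g$ is sent to
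$x$, then $g\m L_{g(1)}$ and $g\m R_{g(1)}$ are the required elements of $H$.
\edem

\begin{lem}\label{32}
Suppose that $\Gamma\subseteq C$ annihilates all the operators
$[\lambda_x,\rho_y]$. Then $\fz^2\Gamma V=0$.
\end{lem}
\dem Factor out the submodule of elements annihilated by $\Gamma$. The ring then
becomes associative, and we have to show that $\fz^2V=0$. The image of $Q$ is now
a group of units, and $H$ acts by conjugations. Hence $z(xy)=z(x)z(y)=z^2(xy)$
for $z\in Z$. So $\fz$ annihilates $VV$, and $VV$ contains $\fz V$.
\edem

If $c=1$, then $H=Z$, and \lref{31} shows that $\fz$ annihilates all
$[\lambda_x,\rho_y]$. In this case $V$ is small by \lref{32}. In the next three
lemmas let $c\ge2$. For $u\in\gamma_{c-1}(H)$ and $x,y\in V$ put
$$\alpha_u(x)=u\lambda_xu\m-\lambda_x\quad\text{and}\quad
\sigma_u(x,y)=\alpha_u(x)\lambda_y+\alpha_u(y)\lambda_x.$$
Let $\Lambda$ be the set of all $\alpha_u(x)$, and $\Sigma$ the set of all
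$\sigma_u(x,y)$. Define $\alpha'_u$, $\sigma'_u$, $\Lambda'$ and $\Sigma'$ in the
same way, with $\rho$ in place of $\lambda$.

\begin{lem}\label{33}
The operators in $\Lambda$, $\Sigma$, $\Lambda'$ and $\Sigma'$ become central
after factoring out the elements of $V$ that are annihilated by $\fz^3$.
\end{lem}
\dem Let $x\in\fz V$, $z\in Z$ and $b\in E$. Since $[u,H]\le Z$, \lref{31} gives
$\alpha_u(x)=\psi_x(1+\lambda_x)$ for some $\psi_x\in C$. The equality
$\alpha_u(zx)=z\alpha_u(x)$ can be rewritten as
$$(\psi_{zx}-\psi_x)(1+z\lambda_x)=(z-1)\psi_x.$$
Taking the commutator with $b$ gives $(\psi_{zx}-\psi_x)[\lambda_x,b]=0$.
Multiplying this by $1+z\lambda_x$ gives $(z-1)\psi_x[\lambda_x,b]=0$. Hence
$$(z-1)[\alpha_u(x),b]=0\quad\text{and}\quad (z-1)\alpha_u(x)[\lambda_x,b]=0.$$
Linearize the second equality, and then substitute $(z'-1)x$ and $(z''-1)y$,
where $x,y\in V$ are arbitrary. We see that $\fz^3$ annihilates both
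$[\alpha_u(x),b]$ and $\alpha_u(x)[\lambda_y,b]+\alpha_u(y)[\lambda_x,b]$. This
settles $\Lambda$ and $\Sigma$. The other two sets are symmetric.
\edem

Factoring out these elements does not affect smallness. So we assume now that the
four sets lie in $C$, a property that passes to quotients. Note that then
\begin{equation}\label{e2}
\sigma_u(x,y)=\lambda_v\quad\text{for }v=\alpha_u(x)y+\alpha_u(y)x,
\end{equation}
and that each element of $\Sigma'$ has the form $\rho_{v'}$.

\begin{lem}\label{34}
If $\Sigma V=0$, then $\Lambda^9V=0$.
\end{lem}
\dem Let $\alpha$ stand for any $\alpha_u$, and $\alpha'$ for any $\alpha'_{u'}$.
Our assumption says that
\begin{equation}\label{e3}
\alpha(x)(yw)=-\alpha(y)(xw)\quad\text{for all }x,y,w\in V.
\end{equation}
Call $\gamma\in C$ \emph{good} if for each $h\in\gamma_{c-1}(H)$ the operator
$\gamma h$ agrees on $VV$ with an element of $C$. In that case $\mu\gamma h\in C$
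for each $\mu\in\Lambda$, because $\Lambda V\subseteq VV$. So
$\mu\gamma\alpha_h(x)=[\mu\gamma h,\lambda_x]h\m=0$. Thus $\gamma\Lambda^2V=0$
whenever $\gamma$ is good. We use this three times.

(i) Let $\sigma'=\rho_{v'}\in\Sigma'$. Setting $w=v'$ in \eqref{e3} gives
$\sigma'\alpha(x)y=-\sigma'\alpha(y)x$. Hence
$\sigma'\alpha(x)h(y)=-\sigma'\alpha(y)h(x)=\sigma'\alpha(h(x))y$. So
$\sigma'\alpha(x)$ is good, and $\Lambda^3\Sigma'V=0$.

(ii) Suppose that $\Sigma'V=0$. By \eqref{e3} and its mirror image,
$$\alpha(x)\alpha'(y)(x_0y_0)=\alpha(x_0)\alpha'(y_0)(xy).$$
Write $h(xy)=\sum x_iy_i$. Applying $h$, and then the same identity again, gives
$$\alpha(x)\alpha'(y)h(x_0y_0)=\Bigl(\sum\alpha(x_i)\alpha'(y_i)\Bigr)(x_0y_0).$$
So $\alpha(x)\alpha'(y)$ is good, and $\Lambda^3\Lambda'V=0$.

(iii) Suppose that $\Lambda'V=0$. Then $h(xw)=h(x)w$, and so
$$\alpha(x)h(yw)=-\alpha(y)(h(x)w)=\alpha(h(x))(yw).$$
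Thus $\alpha(x)$ is good, and $\Lambda^3V=0$.

Apply (iii) to $V/\Lambda'V$, (ii) to $V/\Sigma'V$, and (i) to $V$. This gives
$\Lambda^9V\subseteq\Lambda^6\Lambda'V\subseteq\Lambda^3\Sigma'V=0$.
\edem

\begin{lem}\label{35}
The module $V$ is small.
\end{lem}
\dem Call $\Gamma\subseteq C$ \emph{large} if $V/\Gamma V$ is small. The set
$\fz$ is large, and a product of large sets is large. It suffices to find a large
set that annihilates $V$. By \lref{34}, applied to $V/\Sigma V$, the set $\Sigma$
is large whenever $\Lambda$ is. The same holds for $\Sigma'$ and $\Lambda'$.

If $\Lambda V=\Lambda'V=0$, then $\gamma_{c-1}(H)$ commutes on $V$ with all
translations, and hence with $H$. Then $Z$ acts trivially, and $V$ is small.

Suppose next only that $\Lambda'V=0$. By the preceding case $\Lambda$ is large,
and so is $\Sigma$. Let $u,h\in\gamma_{c-1}(H)$ and $\sigma=\lambda_v\in\Sigma$,
cf.~\eqref{e2}. As $u$ commutes with every $\rho_w$, we have
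$\lambda_{u(v)}=u\lambda_v=\sigma u$. Put $\mu=\alpha_h(u(v))$. Then
$$\sigma_h(u(v),y)=\mu\lambda_y+\alpha_h(y)\sigma u\in C\quad
\text{for all }y\in V.$$
Taking commutators with $\rho_w$ and with $\lambda_x$ gives
$$\mu[\lambda_y,\rho_w]=0\quad\text{and}\quad
\sigma\alpha_h(y)\alpha_u(x)=[\lambda_x,\lambda_y]u\m\mu.$$
The operator $\mu$ does not depend on $y$. So $\Sigma\Lambda^2$ annihilates all
$[\lambda_y,\rho_w]$. By \lref{32}, $\fz^2\Sigma\Lambda^2V=0$, and $V$ is small.

Consider now the general case. We have just shown that $\Lambda'$ is large, and
$\Lambda$ is large by symmetry. Hence $\fz\Sigma\Sigma'$ is large. Take
$\sigma=\lambda_v\in\Sigma$ and $\sigma'=\rho_{v'}\in\Sigma'$. The element
$w=vv'=\sigma v'=\sigma'v$ satisfies $\lambda_w=\rho_w=\sigma\sigma'$. Consider
the additive mapping $\mathbb Z1\oplus V\to V$ that sends $1$ to $w$ and agrees
with $\sigma\sigma'$ on $V$. It commutes with all left and right multiplications,
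and hence with $G$. Therefore $H$ fixes $w$, and
$(z-1)\sigma\sigma'=\lambda_{(z-1)w}=0$ for every $z\in Z$.
\edem

\begin{prop}\label{36}
There exists $n\ge2$ such that $D_n=Y_n\le[Y,Y]$.
\end{prop}
\dem We have proved that $V_0$ is small, for every $c\ge1$. For each $z\in Z$,
the rule $x-y\mapsto z_xz_y\m$, where $x,y\in Q$, defines a homomorphism of
$G$-modules $V_0\to Y/[Y,Y]$. The images of these homomorphisms generate
$Y/[Y,Y]$. So a power of $\fz$ annihilates this module, on which $D=YZ$ acts
through $Z$.
\edem

\section{Truncated Lie rings}\label{4}

We shall use the Lie ring of a filtered group \cite{laz}, with one change: each
component covers $k$ steps of the filtration. For $k\ge1$ put
$$\fg_m=K_m/K_{m+k}\quad(m\ge k),\qquad \fg=\bigoplus_{m\ge k}\fg_m.$$
The group $G$ acts on $\fg_m$ by $g\cdot X=gXg\m$, and $K_k$ acts trivially by
\lref{22}. Hence $\fg_m$ is abelian, and the group commutator induces biadditive
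mappings $\fg_i\times\fg_j\to\fg_{i+j}$. By the Hall--Witt identity, $\fg$ is a
graded Lie ring, and $G$ acts on it by automorphisms. The inclusions
$K_{m+1}\le K_m$ induce mappings $\pi\colon\fg_{m+1}\to\fg_m$. They commute with
$G$, and $\pi[X,X']=[\pi X,X']$ whenever $\pi X$ is defined.

Let $\fh_m$ and $\fd_m$ be the images of $H_m$ and $D_m$ in $\fg_m$. Then
$\fg=\fh+\fd$. Here $\fd$ is a $G$-invariant ideal, and $\fh$ is an $H$-invariant
subring with $\gamma_{c+1}(\fh)=0$. For $O\subseteq\mathbb Z[G]$, denote by
$O\fa$ the span of all $oX$ with $o\in O$ and $X\in\fa$. Let $I$ be the
augmentation ideal of $\mathbb Z[H]$. Then
$$I^c\fh=0,\qquad \fz\fh=0\qquad\text{and}\qquad (D-1)\fg\subseteq\fd.$$
Put $\fs=\fz\fg=\fz\fd$. The group $\fs_m$ is spanned by the images of the
elements $z\m z_x$ with $z\in Z$ and $x\in N_m$.

We shall compare subgroups of $\fg$ up to a shift that is independent of $k$. A
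\emph{family} $\fa$ assigns to each $k\ge1$ and each $r\ge k$ a graded subgroup
$\fa^r$ of $\fg^r=\bigoplus_{m\ge r}\fg_m$. (The parameter $k$ is suppressed in
the notation.) Inclusions, sums and brackets of families, and the operations
$\fa\mapsto O\fa$, are understood termwise. For instance,
$[\fa,\fb]^r=[\fa^r,\fb^r]$. Write
$$\fa\lq\fb$$
if there is $n_0$ with the following property: for all $n\ge n_0$, $k\ge 1$ and
$r\ge k$, we have $\pi^n\fa^s\subseteq\fb^r$ for all sufficiently large $s$.

This relation is transitive, and it remains true when $\fa$ is made smaller or
$\fb$ larger. If $\fa\lq\fb$ and $\fa'\lq\fb'$, then
$$\fa+\fa'\lq\fb+\fb',\qquad[\fa,\fa']\lq[\fb,\fb']\qquad\text{and}\qquad
O\fa\lq O\fb.$$
Suppose that a graded subgroup $\fa$ of $\fg$ is given for every $k$, with
$\pi\fa_{m+1}\subseteq\fa_m$. We regard it as the family $\fa^r=\fa\cap\fg^r$.
This applies to $\fg$, $\fh$, $\fd$ and $\fs$. For such a family $\fa\lq\fa$, and
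to prove $\fa\lq\fb$ it is enough to check one value of $n$.

Normal subloops are related to $\fg$ as follows. Let $P\le K_m$ be the preimage
of an $H$-invariant subgroup $\fa_m$ of $\fg_m$. Then $P(1)=PH(1)$ is a normal
subloop that contains $N_{m+k}$, and
\begin{equation}\label{e4}
N_{m+n}\le P(1)\quad\text{implies}\quad\pi^n\fg_{m+n}\subseteq\fh_m+\fa_m.
\end{equation}

\begin{lem}\label{41}
The following relations hold:
\begin{enumerate}
\item[(i)] $\fg\lq\fh+[\fh,\fd]$, and $\fg\lq\fh+I^t\fg$ for every $t\ge 1$;
\item[(ii)] $\fd\lq G\fs$;
\item[(iii)] $\fd\lq\fa$ for every $G$-invariant family $\fa$ with
$\fg\lq\fh+\fa$; and
\item[(iv)] $\fd\lq(\ad\fg)^c\,\fd$.
\end{enumerate}
\end{lem}
\dem Let $P$ be the preimage of $[\fh^r,\fd^r]_m$. If $h\in H_i$, $d\in D_j$,
$i+j=m$ and $i,j\ge r$, then $d\m hdh\m\in P$. So $h$ fixes $d(1)$ modulo $P(1)$,
and $H_i*N_j\le P(1)$. By \pref{25}, $N_{m+e}\le P(1)$ for all large $m$. The
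first relation now follows from \eqref{e4}. Similarly, if $P$ is the preimage of
$I\fg_m$, then $N_{m+1}\le H*N_m\le P(1)$. Thus $\fg\lq\fh+I\fg$, and iteration
completes (i).

From $D_{m+1}=[K_m,D]$ we get $\pi\fd_{m+1}=G\fs_m$, which gives (ii). In (iii)
we have $\fd\lq G\fz\fg\lq G\fz(\fh+\fa)\subseteq\fa$. Finally, (i) and (iii)
give $\fd\lq[\fg,\fd]$, and (iv) follows by iteration.
\edem

\begin{lem}\label{42}
We have $[\fs,\fs]\subseteq\fh$. If $u=z\m z_x$, where $z\in Z$ and $x\in Q$,
then $(u\m-1)\fs\subseteq L_x\fh$.
\end{lem}
\dem Let $v=w\m w_y$, where $w\in Z$, $y\in N_j$ and $j\ge k$. By \lref{21},
$[u,v]$ fixes $xy=R_y(x)$. Since $R_y\in K_k$ acts trivially on $\fg$, the image
of $[u,v]$ in $\fg_j$ lies in $L_x\fh_j$. This image is obtained by applying
$1-u\m$ to the image of $v$, and the second claim follows.

If also $x\in N_i$ with $i\ge k$, then $L_{xy}\in K_k$ conjugates $[u,v]$ into
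$H_{i+j}$. This gives the first claim.
\edem

\begin{prop}\label{43}
$\fd\lq[\fd,\fd]$.
\end{prop}
\dem Consider $M=\fd^r/[\fd^r,\fd^r]$. For $X\in\fg^r$, the action of $\ad X$ on
$M$ depends only on $X$ modulo $\fd^r$. It therefore commutes with the action of
$D$. Since $\fg^r=L_x\fh^r+\fd^r$, every product of $c$ such operators
annihilates the image of $\fd^r\cap L_x\fh^r$, for each $x\in Q$. By \lref{42},
every generator $z\m z_x$ of $Y$ thus fixes $\fz(\ad\fg^r)^cM$ pointwise. As $Y$
is normal in $G$,
$$(Y-1)\,G\fz\,(\ad\fg)^c\,\fd\subseteq[\fd,\fd].$$
Points (ii) and (iv) of \lref{41} now give $(Y-1)\fd\lq[\fd,\fd]$.

In terms of groups, this says that there is $n$ such that for all $r\ge k$ and
all sufficiently large $b$,
$$[D_{b+n},Y]\le U_b,\quad\text{where }
U_b=K_{b+k}\prod_{i+j=b;\ i,j\ge r}[D_i,D_j].$$
The three subgroup lemma gives $[U_b,D]\le U_{b+1}$. By induction on $a$ it then
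gives $[D_{b+n},Y_a]\le U_{a+b-1}$ for all $a\ge1$ and all these $b$. By
\pref{36}, $D_p\le[Y,Y]$ for some $p$. So for large $t$,
$$D_{p+t}\le\prod_{a+b=t+2}[Y_a,Y_b]\le U_{t+1-n},$$
because in each factor one of the two indices is large. The shift $p+n-1$ does
not depend on $k$ or $r$.
\edem

Put $\fe=I^{2c}\fg$. This plays the role of the complement to $\fh$ in a Fitting
decomposition.

\begin{lem}\label{44}
If $\ft\subseteq\fh$ is an $H$-invariant family, then
$[\ft,\fe]\subseteq I^c[\ft,\fg]$. Furthermore, $[\fh,\fe]\lq\fe$ and
$\fd\lq\fe+[\fe,\fe]$.
\end{lem}
\dem For $h\in H$ we have
$$[X,(h-1)X']=(h-1)[h\m X,X']+[(h\m-1)X,X'].$$
Hence $[\ft,\fe]\subseteq\sum_{a+b=2c}I^a[I^b\ft,\fg]$, and $I^c\ft=0$ gives the
first claim. By \lref{41}, $\fg\lq\fh+\fe$. So
$[\fh,\fe]\subseteq I^c\fg\lq I^c(\fh+\fe)\subseteq\fe$.

Put $\fp=\fe+[\fe,\fe]$. Then $[\fg,\fe]\lq[\fh+\fe,\fe]\lq\fp$, and
$[\fg,\fp]\subseteq[\fg,\fe]$ by the Jacobi identity. Induction on $t$ now gives
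$\gamma_t(\fg)\lq\gamma_t(\fh)+\fp$. Thus $\fd\lq\gamma_{c+1}(\fg)\lq\fp$, by
point (iv) of \lref{41}.
\edem

\section{Isotopes and an alternating form}\label{5}

Call a loop operation $\circ$ on the set $Q$ \emph{admissible} if its unit is $1$
and all its translations $L^\circ_x$ and $R^\circ_x$ belong to $G$. These
translations form connected transversals in the sense of \cite{nk}, that is,
$[L^\circ_x,R^\circ_y]\in H$. If $x\in N_m$, then
$x\circ y=R^\circ_y(x)\equiv R^\circ_y(1)=y$ modulo $N_m$. So $L^\circ_x\in K_m$,
and likewise $R^\circ_x\in K_m$. Denote their images in $\fg_m$ by $l^\circ(x)$
and $r^\circ(x)$. Then
\begin{equation}\label{e5}
[l^\circ(x),r^\circ(y)]\in\fh.
\end{equation}
The image of any $g\in K_m$ is congruent modulo $\fh_m$ to both $l^\circ(g(1))$
and $r^\circ(g(1))$.

Let $\ft_m$ be spanned by all $r^\circ(x)-l^\circ(x)$, where $x\in N_m$ and
$\circ$ is admissible. Then $\ft\subseteq\fh$ and $\pi\ft_{m+1}\subseteq\ft_m$.
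An element of $H$ transports admissible operations to admissible operations, so
$\ft$ is $H$-invariant.

\begin{lem}\label{51}
$\fd\lq G\ft$.
\end{lem}
\dem Let $P\unlhd G$ be the preimage of $G\ft_m$. For each $a\in Q$ the
operations $xy$, $(x\cdot ya)/a$ and $a\bs(ax\cdot y)$ are admissible. If
$x\in N_m$, then modulo $P(1)$ we therefore have
$$xy\equiv yx,\qquad x\cdot ya\equiv y\cdot xa\qquad\text{and}\qquad
ax\cdot y\equiv ay\cdot x$$
for all $y,a\in Q$. So in $Q/P(1)$ the mapping $L_x=R_x$ commutes with all
translations, and $x$ is central there. Hence $N_{m+1}\le H*N_m\le P(1)$. Now use
\eqref{e4} and point (iii) of \lref{41}.
\edem

\begin{lem}\label{52}
Let $\fb$ be an $H$-invariant family with $\fh\subseteq\fb$ and
$[\fh,\fb]\subseteq\fb$. Then there is a $G$-invariant family $\fl\subseteq\fb$
such that $I^c\fb\subseteq\fl$ and $[\fl,\fg]\subseteq\fb$.
\end{lem}
\dem Let $\fl^r$ be spanned by those elements $l^\circ(x)$, with $\circ$
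admissible, that lie in $\fb^r$. Then $\fb=\fh+\fl$, and $\fl$ is $H$-invariant.

Given $\circ$, each $g\in G$ can be written as $h(R^\circ_a)\m$ with $h\in H$.
The mapping $(R^\circ_a)\m L^\circ_xR^\circ_a$ is the left translation by $x$ for
the admissible operation $x\bullet y=(R^\circ_a)\m(x\circ(y\circ a))$. Since
$l^\bullet(x)\equiv l^\circ(x)$ modulo $\fh$, we see that $\fl$ is $G$-invariant.

Now $I^c\fb=I^c\fl\subseteq\fl$. Each homogeneous element of $\fg$ has the form
$r^\circ(y)+X$ with $X\in\fh$. So \eqref{e5} gives
$[\fl,\fg]\subseteq\fh+[\fb,\fh]\subseteq\fb$.
\edem

The form used in the next proof is modelled on the curvature of a symmetric
space.

\begin{prop}\label{53}
$\fd\lq[\fh,\fd]$.
\end{prop}
\dem Fix $k$ and $r$, and put $\fc=[\fh^r,\fd^r]$. For $X_i\in\fg^r$ choose
$P_i\in\fd^r$ with $P_i\equiv X_i$ modulo $\fh^r$, and set
$$\Omega(X_1,X_2)=[P_1,P_2]+\fc\in\fd^r/\fc.$$
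This is a well defined alternating biadditive form. We claim that
\begin{equation}\label{e6}
\Omega([X_1,X_2],X_3)+\Omega([X_2,X_3],X_1)+\Omega([X_3,X_1],X_2)=0.
\end{equation}
If all $X_i$ lie in $\fd^r$, this is the Jacobi identity. If $X_1\in\fh^r$, then
the middle term vanishes, and the sum of the other two is represented by
$$[[X_1,P_2],P_3]+[[P_3,X_1],P_2]=[X_1,[P_2,P_3]]\in\fc.$$
The claim follows by additivity and cyclic symmetry.

The radical of $\Omega$ is $\fb^r=\{X\in\fg^r:[X,\fd^r]\subseteq\fc\}$. The family
$\fb$ is $H$-invariant and contains $\fh$, and $[\fh,\fb]\subseteq\fb$ by the
Jacobi identity. Apply \eqref{e6} to $l^\circ(x)$, $l^\circ(y)$ and $r^\circ(w)$.
The last two terms vanish by \eqref{e5}, and so
$[l^\circ(x),l^\circ(y)]\in\fb^r$. Using \eqref{e5} again we get
$[r^\circ(x)-l^\circ(x),l^\circ(y)]\in\fb^r$. Therefore $[\ft,\fg]\subseteq\fb$.

Take $\fl$ from \lref{52} and put $\fa=\fl+[\fl,\fg]$. This family is
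$G$-invariant and is contained in $\fb$. By \lref{44},
$[\ft,\fe]\subseteq I^c\fb\subseteq\fl$, and so
$$[\ft,\fd]\lq[\ft,\fe+[\fe,\fe]]\subseteq\fa.$$
\pref{43} and \lref{51} now give
$$\fd\lq[\fd,\fd]\lq[G\ft,\fd]=G[\ft,\fd]\lq\fa\subseteq\fb.$$
Hence $\fd\lq[\fd,\fd]\lq[\fb,\fd]\subseteq[\fh,\fd]$.
\edem

\begin{thm}\label{54}
Suppose that $\gamma_{c+1}(H)=1$, where $c\ge1$, and that $Q/N_1$ is nilpotent.
Then $N_n=N_{n+1}$ for some $n$.
\end{thm}
\dem By \pref{53} and \lref{44},
$$\fd\lq(\ad\fh)^c\,\fd\lq(\ad\fh)^c(\fh+\fe)=(\ad\fh)^c\,\fe\lq\fe.$$
Since $Z$ is central in $H$, the family $\fb=\fh+\fs$ satisfies the assumptions
of \lref{52}. For the corresponding $\fl$ we have
$\fz\fe=I^{2c}\fs\subseteq\fl$. Therefore
$$\fd\lq G\fz\fd\lq G\fz\fe\subseteq\fl\subseteq\fh+\fs.$$
So $\fg\lq\fh+\fs$, and $\fd\lq\fe\lq I^{2c}(\fh+\fs)\subseteq\fs$. By \pref{43}
and \lref{42},
$$\fd\lq[\fd,\fd]\lq[\fs,\fs]\subseteq\fh.$$

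Thus $\fg\lq\fh$. This means that there is $p$ such that for every $k$ we have
$K_{m+p}\le K_{m+k}H_m$ for all large $m$. Take $k=p+1$ and evaluate at $1$ to
get $N_{m+p}\le N_{m+p+1}$.
\edem

\section{The bound for the nilpotency class}\label{6}

\begin{thm}\label{61}
For every $c\ge0$ there is an integer $f(c)$ with the following property. If $Q$
is any loop and $\inn Q$ is nilpotent of class at most $c$, then
$Q_{f(c)+1}=Q_{f(c)+2}$. In particular, if such a loop is nilpotent, then its
class is at most $f(c)$.
\end{thm}
\dem It suffices to prove the last sentence, since it can then be applied to
$Q/Q_{f(c)+2}$. A loop with trivial inner mapping group is an abelian group, so
we can take $f(0)=1$. Let $c\ge1$, and suppose that $\ell=f(c-1)$ has been found.

Assume that there are nilpotent loops $Q^{(1)},Q^{(2)},\dots$ of unbounded class,
all with inner mapping groups of class at most $c$. Let $Q$ be their restricted
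direct product. Each of $G$, $H$, $Z$, $D_j$ and $N_j$ is the restricted direct
product of the corresponding objects of the factors. Hence $\gamma_{c+1}(H)=1$,
and $Q/N_1$ has class at most $\ell$ by induction.

By \tref{54} there is $n$ such that $N_n=N_{n+1}\le H*N_n$. Every factor
$Q^{(i)}$ is nilpotent, and so $N_n=1$. By \eqref{e1}, $Q$ is nilpotent of class
at most $\ell+(n-1)e$. This is a contradiction.
\edem

\begin{thm}\label{62}
Let $Q$ be a loop such that $\inn Q$ is nilpotent of class at most $c$. Each of
the following conditions implies that $Q$ is nilpotent of class at most $f(c)$:
\begin{enumerate}
\item[(i)] $Q$ is locally nilpotent or residually nilpotent;
\item[(ii)] $Q$ is finite, locally finite or residually finite;
\item[(iii)] $\mlt Q$ is solvable.
\end{enumerate}
\end{thm}
\dem The assumption on $\inn Q$ passes to subloops and to quotients, and the
loops of class at most $f(c)$ form a variety. So (i) follows from \tref{61}. A
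finite loop with a nilpotent inner mapping group is nilpotent \cite{nie}, and
this reduces (ii) to (i).

In (iii) it is enough to show that $Q$ is nilpotent. By induction on $c$ we may
assume that $c\ge1$ and that $Q/N_1$ is nilpotent. Take $n$ from \tref{54}, and
put $N=N_n$, $K=K_n$ and $P=D_{n+1}$. Then $P\le Y$, $N=P(1)$ and
$[K,D]=P=[P,D]$. The loop $Q/N$ is nilpotent by \eqref{e1}, and $H*N=N$. So
\cref{13} gives $N\le H_N*N\le[K,P](1)$. By \lref{22}, $P=[K,P]$.

We now repeat the beginning of the proof of \pref{43} for the module
$M=P/[P,P]$. The actions of $K$ and $D$ on $M$ commute, and $M=(K-1)^cM$. For
each $q\in Q$ we have $K=P(K\cap G_q)$, so $(K-1)^c$ annihilates the image of
$P\cap G_q$. If $u=z\m z_x$, then $(u\m-1)\fz M$ lies in the sum of these images,
by \lref{21}. Hence
$$(u\m-1)\fz M=(K-1)^c(u\m-1)\fz M=0.$$
Thus $Y$ acts trivially on $G\fz M=M$.

As $D/P$ is nilpotent, it follows that $Y/[P,P]$ is nilpotent. The group
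$D/[Y,Y]$ is nilpotent by \pref{36}. A theorem of P.~Hall \cite{hall} says that a
group is nilpotent if it has a nilpotent normal subgroup $A$ and is nilpotent
modulo $[A,A]$. Hence $D/[P,P]$ is nilpotent. Since $P=[P,D]$, we get $P=[P,P]$.
But $P$ is solvable, so $P=1$ and $N=1$.
\edem

The multiplication group of a nilpotent loop is solvable \cite{con}. So for an
arbitrary loop $Q$ with $\inn Q$ nilpotent of class $c$, three conditions are
equivalent: $\mlt Q$ is solvable, $Q$ is nilpotent, and $Q$ is nilpotent of class
at most $f(c)$.

\end{document}
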